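\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\stage}[2]{\par\medskip\noindent\emph{#1. #2}\ }

\begin{document}

\title{Cartan-decomposition subgroups in arbitrary real rank}
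\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any connected, semisimple, linear Lie group. We show that finitely many polynomial conditions on the Lie algebra of a closed, connected subgroup~$H$ decide whether $CHC=G$ for some compact set~$C$, and that these conditions can be computed from~$G$. We also describe the Cartan projection of every closed, connected subgroup, up to bounded distance. This extends work of Oh and Witte on $\SL(3,\R)$ and $\SO(2,n)$. When the real rank is allowed to grow, the decision problem is NP-hard. Finally, we prove that the converse of the Calabi-Markus phenomenon holds for algebraic subgroups, but fails in every simple group of real rank at least~$3$ whose restricted root system is not of type~$A_3$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notation}
In this paper, $G$ is a connected, semisimple Lie subgroup of $\GL(n,\R)$, with Iwasawa decomposition $G=KAN$ and real rank $r=\dim A$. (When we take $G=\SO(p,q)$, we mean the identity component.) German letters denote Lie algebras. We write $\Lie a^+$ for the closed positive Weyl chamber, $W$ for the Weyl group, and $\|\cdot\|$ for a $W$-invariant Euclidean norm on~$\Lie a$.

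For subsets $P,Q$ of~$G$, we write $P\prec Q$ if $P\subset CQC$ for some compact $C\subset G$. We write $P\sim Q$ if $P\prec Q$ and $Q\prec P$.
\end{notation}

\begin{defn}[Oh-Witte \cite{OW}]
A closed, connected subgroup~$H$ of~$G$ is a \emph{Cartan-decomposition subgroup} if $G\prec H$.
\end{defn}

\begin{eg}
The equality $G=KAK$ makes $A$ a Cartan-decomposition subgroup. A connected reductive subgroup is one exactly when its real rank is~$r$ \cite{Kb1}. If $r=1$, then every closed, connected, noncompact subgroup is one \cite[Prop.~1.7]{OW}.
\end{eg}

The problem is to recognize these subgroups from their Lie algebras. H.~Oh and D.~Witte \cite{OW} solved it for $\SL(3,\R)$ and $\SO(2,n)$, and A.~Iozzi and D.~Witte \cite{IW} solved it for $\SU(2,n)$. Their answers are lists of polynomial equations and inequalities, found case by case. The method is tied to real rank two, where it is enough to see whether $H$ reaches both walls of the Weyl chamber. We know of no solution for a simple group of larger real rank, although Y.~Morita \cite{Mor} has studied the Cartan projections of certain non-reductive subgroups.

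Our main result is that an answer of the same form exists for every~$G$. It also covers the order relation~$\prec$, which is studied in~\cite{IW}, and the properness of actions.

\begin{thm}\label{main}
Represent each closed, connected subgroup of~$G$ by any list of $\dim G$ matrices that span its Lie algebra. Each of the following properties is equivalent to a finite Boolean combination, depending only on~$G$, of polynomial equations and inequalities in the entries of these matrices:
\begin{enumerate}
\item $H$ is a Cartan-decomposition subgroup of~$G$;
\item $H_1\prec H_2$;
\item $H_1$ acts properly on $G/H_2$.
\end{enumerate}
If $G$ is given by polynomial equations and inequalities with rational coefficients, then the conditions have integer coefficients, and there is an algorithm that produces them from the description of~$G$.
\end{thm}

The subgroups need not be algebraic. A priori, then, the three properties are only definable in the real exponential field, whose decidability was derived from Schanuel's conjecture by Macintyre and Wilkie \cite{MW}. The point of Theorem~\ref{main} is that the exponential function can be eliminated. The proof uses no transcendence theory.

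Our algorithm comes with no useful time bound, and we do not write out its output for any new group. In contrast, the conditions of~\cite{OW} are easy to check. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, this feature cannot persist in high rank, for either special linear or orthogonal groups.

\begin{thm}\label{hard}
It is NP-hard to decide, given $n$ and a rational basis of the Lie algebra of a closed, connected subgroup~$H$ of $\SL(n,\R)$, whether $H$ is a Cartan-decomposition subgroup. The same is true for the groups $\SO(r,2r)$. In both cases, one may restrict to solvable subgroups whose dimension is the real rank of~$G$.
\end{thm}

The papers \cite{OW} and~\cite{IW} also calculate, to within bounded distance, the image of each closed, connected subgroup under the following map.

\begin{defn}[Cartan projection]
For $g\in G$, let $\mu(g)$ be the unique element of~$\Lie a^+$ with $g\in K\exp(\mu(g))K$. For $X,Y\subset\Lie a$, write $X\approx Y$ if the Hausdorff distance between $X$ and~$Y$ is finite. Let $\cone(H)$ be the asymptotic cone of $\mu(H)$, that is, the set of all limits of sequences $s_j\mu(h_j)$ with $h_j\in H$ and $s_j\to0^+$.
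\end{defn}

\begin{defn}
A connected subgroup~$H$ is \emph{splittable} if $\Lie h$ contains the nilpotent Jordan component of each of its elements. Examples are the identity components of algebraic subgroups, and the connected groups $T\ltimes U$ with $T\subset A$ and $U\subset N$.
\end{defn}

In~\cite{OW}, the sets $\mu(H)$ are bounded by rays and logarithmic curves. Here is the general statement.

\begin{thm}\label{shape}
Let $H$ be a closed, connected subgroup of~$G$.
\begin{enumerate}
\item\label{shape-exact} There are a subspace~$\Lie t$ of~$\Lie a$ and finitely many systems of conditions
\[ t\in B,\qquad L_1(t,\lambda)\le\log|f_1(t)|,\quad\dots,\quad L_k(t,\lambda)\le\log|f_k(t)|, \]
such that
\[ \mu(H)\approx\{\,\lambda\in\Lie a\mid (t,\lambda)\text{ satisfies one of the systems, for some }t\,\}. \]
In each system, $B\subset\Lie t$ is semialgebraic, the $L_i$ are linear, and the $f_i$ are rational functions with no zeros or poles on~$B$.
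\item\label{shape-log} The set $\cone(H)$ is a finite union of closed, convex, polyhedral cones. Each point~$\lambda$ of either $\mu(H)$ or $\cone(H)$ is within distance $O\bigl(\log(2+\|\lambda\|)\bigr)$ of the other set.
\item\label{shape-split} If $H$ is splittable, then $\mu(H)\approx\cone(H)$.
\end{enumerate}
\end{thm}

For algebraic~$H$, the polyhedrality of $\cone(H)$ can be deduced from a theorem of D.~Alessandrini \cite{Ale}. See \cite{DK} for related work on singular values in subvarieties of $\GL(n,\mathbb C)$.

A closed subgroup~$L$ acts properly on $G/H$ if and only if $L\cap CHC$ is bounded for every compact~$C$. So only compact groups can act properly when $H$ is a Cartan-decomposition subgroup. This is the \emph{Calabi-Markus phenomenon}. Its converse was proved by T.~Kobayashi \cite{Kb1} for reductive~$H$, and by Oh and Witte for simple groups with $r\le2$ \cite[Props.~1.7 and~3.14]{OW}. The general case was left open in \cite[\S3]{OW}. Theorem~\ref{shape} yields the converse for all splittable subgroups. For unipotent subgroups, it also yields a finite test that replaces the two walls used in rank two.

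\begin{cor}\label{CM-true}
If $H$ is closed, connected and splittable, then the following are equivalent:
\begin{enumerate}
\item $H$ is a Cartan-decomposition subgroup of~$G$;
\item no closed, noncompact subgroup of~$G$ acts properly on $G/H$;
\item no nontrivial one-parameter subgroup of~$A$ acts properly on $G/H$;
\item $\cone(H)=\Lie a^+$.
\end{enumerate}
As $H$ ranges over the connected subgroups of~$N$, only finitely many cones $\cone(H)$ occur. For these subgroups, it suffices to check \textup{(3)} on a finite list of one-parameter subgroups that depends only on~$G$.
\end{cor}

Without splittability, the converse is false, and it already fails in real rank three.

\begin{thm}\label{CM-false}
Assume that $\Lie g$ is simple, that $r\ge3$, and that the restricted root system of~$G$ is not of type~$A_3$. Then $AN$ has a closed, connected subgroup~$H$ of dimension~$r$, such that
\begin{enumerate}
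\item $\Gamma\prec H$ for every cyclic subgroup~$\Gamma$ of~$G$, and no closed, noncompact subgroup of~$G$ acts properly on $G/H$; but
\item $H$ is not a Cartan-decomposition subgroup of~$G$.
\end{enumerate}
\end{thm}

\begin{eg}
For $G=\SL(5,\R)$, the proof gives, up to conjugacy, the group of all matrices
\[
\begin{pmatrix}
e^p&(p-q)e^p&s&0&0\\
0&e^p&0&0&0\\
0&0&e^q&0&0\\
0&0&0&e^a&0\\
0&0&0&0&e^b
\end{pmatrix},
\qquad 2p+q+a+b=0.
\]
\end{eg}

Thus, the question of the converse is decided for all simple groups other than those locally isomorphic to $\SL(4,\R)$, $\SL(4,\mathbb C)$ or $\SL(4,\mathbb H)$. We do not settle these three cases.

Section~\ref{prelim} contains background on Lie groups and valued fields. Theorem~\ref{shape} and Corollary~\ref{CM-true} are proved in Section~\ref{shape-sect}, Theorem~\ref{main} in Section~\ref{poly-sect}, Theorem~\ref{CM-false} in Section~\ref{CM-sect}, and Theorem~\ref{hard} in Section~\ref{hard-sect}. These four sections are independent of one another.

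\section{Preliminaries on Lie groups and valued fields}\label{prelim}

The facts in this section are standard, or are variants of standard facts. We give proofs where the precise form matters.

\begin{lem}[{\cite[Lem.~2.3]{Kas}}]\label{lip}
For $g,g_1,g_2\in G$, we have
$\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|$.
\end{lem}

In particular, $P\prec Q$ if and only if $\mu(P)$ lies in a bounded neighborhood of $\mu(Q)$. This criterion is due to Y.~Benoist \cite{Ben} and T.~Kobayashi \cite{Kb2}.

\begin{notation}
For $X\in\Lie g$, let $X=X_e+X_h+X_n$ be the decomposition into commuting elliptic, hyperbolic and nilpotent parts. All three belong to~$\Lie g$ and are polynomials in~$X$.
\end{notation}

\begin{defn}
A \emph{frame} for a subalgebra~$\Lie h$ of~$\Lie g$ is a triple $(\Lie m,\Lie c,\Lie u)$ of subalgebras with $\Lie h=\Lie m+\Lie c+\Lie u$, such that
\begin{itemize}
\item $\Lie m$ is skew-symmetric for some inner product on~$\R^n$,
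\item $\Lie c$ is a nilpotent Lie algebra that normalizes~$\Lie u$, and
\item $\Lie u$ consists of nilpotent matrices.
\end{itemize}
\end{defn}

The next two lemmas play the role of the reduction to subgroups of $AN$ in \cite[\S2]{OW}.

\begin{lem}\label{frame}
Let $H$ be a connected Lie subgroup of~$G$. Then $\Lie h$ has a frame. For any frame, the maps $X\mapsto X_e,X_h,X_n$ are linear on~$\Lie c$, the elements $X_e$ and~$X_h$ all commute with each other and with~$\Lie c$, and
\[ H\sim\{\,\exp(X_h)\exp(X_n)\exp(Y)\mid X\in\Lie c,\ Y\in\Lie u\,\}. \]
\end{lem}

\begin{proof}
Let $\Lie m+\Lie a'+\Lie n'$ be an Iwasawa decomposition of a Levi subalgebra of~$\Lie h$, and let $\Lie s$ be the sum of $\Lie a'+\Lie n'$ and the radical of~$\Lie h$. Then $\Lie s$ is solvable. We obtain a frame by taking $\Lie u=[\Lie s,\Lie s]$ and letting $\Lie c$ be a Cartan subalgebra of~$\Lie s$.

Now fix any frame. Since $\Lie c$ is nilpotent, $\mathbb C^n$ is the direct sum of its generalized weight spaces. On the space of weight~$\chi$, the elements $X_h$ and~$X_e$ act by the scalars $\operatorname{Re}\chi(X)$ and $i\operatorname{Im}\chi(X)$. This proves linearity and commutation, and shows that the elements $\exp(X_e)$ form a bounded set.

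It remains to show that $H\prec S$, where $S=\exp(\Lie c)\exp(\Lie u)$ is the connected group with Lie algebra $\Lie c+\Lie u$. The closure~$M$ of the group generated by $\exp\Lie m$ is compact and normalizes~$\Lie h$. Let $Z$ be the $M$-orbit of the base point in $G/\overline S$. The vector fields from~$\Lie h$ are tangent to~$Z$ at the base point, and hence at every point of~$Z$. Since $Z$ is compact, $H$ preserves it. Therefore $H\subset M\overline S\prec S$.
\end{proof}

\begin{lem}\label{normal}
Let $H$ be a connected Lie subgroup of~$G$. There are a subspace $\Lie t\subset\Lie a$, a linear map $\psi\colon\Lie t\to\Lie g$ whose values are nilpotent and commute with~$\Lie t$, and a semialgebraic set $Q\subset G$, such that
\begin{enumerate}
\item $H\sim\{\,\exp(t)\exp(\psi(t))\,q\mid t\in\Lie t,\ q\in Q\,\}$; and
\item $\|t\|=O(1+\|\mu(g)\|)$, both for $g=\exp(t)\exp(\psi(t))\,q$ and for $g=\exp(t)\,q$.
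\end{enumerate}
If $H$ is splittable, then we may take $\psi=0$.
\end{lem}

\begin{proof}
Choose a frame, and let $\Lie t=\{X_h\mid X\in\Lie c\}$. After a conjugation, $\Lie t\subset\Lie a$. The kernel~$\Lie c_0$ of $X\mapsto X_h$ contains $[\Lie c,\Lie c]$. So, if $\Lie c_1$ is a linear complement, then $\exp\Lie c=\exp(\Lie c_1)\exp(\Lie c_0)$. Define $\psi(X_h)=X_n$ for $X\in\Lie c_1$, and let
\[ Q=\{\,\exp(X_n)\exp(Y)\mid X\in\Lie c_0,\ Y\in\Lie u\,\}. \]
Removing the bounded factors $\exp(X_e)$ from the elements of~$S$ gives~(1).

By Lie's theorem, $\Lie c+\Lie u$ is triangular in some basis of~$\mathbb C^n$. So are the Jordan components of its elements, and the nilpotent ones are strictly triangular. Hence each~$g$ in~(2) has the same eigenvalues as $\exp(t)$, which proves~(2).

If $H$ is splittable, define $Q$ with $\Lie c$ in place of~$\Lie c_0$. Then $Q\subset H$, and $\exp(X_e+X_h)\in H$ for $X\in\Lie c$, so $\exp(\Lie t)Q\prec H$. The reverse relation follows from Lemma~\ref{frame}, and the proof of~(2) is unchanged.
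\end{proof}

\begin{lem}[{cf.~\cite[Prop.~3.16]{OW}}]\label{cyclic}
For each $g\in G$, there are $\xi,\eta\in\Lie a$, such that $\alpha(\eta)\in\Z$ for every restricted root~$\alpha$, and
\[ \{\,g^k\mid k\ge1\,\}\prec\{\,\exp\bigl(k\xi+(\log k)\eta\bigr)\mid k\ge1\,\}. \]
\end{lem}

\begin{proof}
Write $g=g_e\exp(\xi)\exp(E)$, with commuting elliptic, hyperbolic and unipotent factors. The Jacobson-Morozov theorem, applied in the centralizer of~$\xi$, gives a homomorphism $\varphi\colon\SL(2,\R)\to G$ that centralizes~$\xi$ and sends $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\exp E$. (It is trivial if $E=0$.) Let $\eta=d\varphi(\diag(1,-1))$, so $\operatorname{ad}\eta$ has integer eigenvalues. After a conjugation, the commuting hyperbolic elements $\xi$ and~$\eta$ lie in~$\Lie a$. Finally, $u^k\in\SO(2)\diag(\kappa,\kappa^{-1})\SO(2)$ for some $\kappa\in[k,2k]$.
\end{proof}

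\begin{lem}\label{unbounded}
Every closed, noncompact subgroup~$L$ of~$G$ contains an unbounded cyclic subgroup.
\end{lem}

\begin{proof}
Suppose that all cyclic subgroups of~$L$ are bounded. Then $\Lie l$ consists of elliptic elements, so the trace form is negative definite on it. Hence $\Lie l$ is the sum of its center and a compact semisimple algebra. Both generate bounded groups, so $L^\circ$ is compact, and therefore algebraic. By Chevalley's theorem, the quotient of the normalizer of~$L^\circ$ by~$L^\circ$ is a closed linear group. In it, $L/L^\circ$ is a discrete torsion subgroup. By the Jordan-Schur theorem, $L/L^\circ$ has an abelian subgroup of finite index. That subgroup is diagonalizable with eigenvalues of modulus one, so it is bounded, and hence finite. Thus $L$ is compact.
\end{proof}

\begin{notation}
A \emph{real closed valued field} is a real closed field~$F$ with a convex subring $\OO\ne F$ that contains~$1$. An element is \emph{finite} if it lies in~$\OO$, and \emph{infinite} otherwise. The inverses of the infinite elements, together with~$0$, are \emph{infinitesimal}. The \emph{magnitude} $v(x)$ of $x\ne0$ is its class in $F^\times/\OO^\times$. This group is a vector space over~$\Q$. For a subfield~$E$, we write $v(E)$ for $v(E^\times)$.
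\end{notation}

\begin{thm}[Cherlin-Dickmann \cite{CD}]\label{QE}
The theory of real closed valued fields eliminates quantifiers in the language of ordered rings with a symbol for the relation $x\in y\OO$.
\end{thm}

\begin{notation}\label{ultra}
Let $\R^*$ be the ultrapower of~$\R$ along a nonprincipal ultrafilter on~$\mathbb N$, and let $\OO$ be the convex hull of~$\Z$ in it. Each set $X\subset\R^m$ has an extension~$X^*$, and functions extend in the same way. We use two standard consequences of countable saturation. An internal function whose values are all finite is bounded by an integer. If countably many sets~$B_j^*$ cover $(\R^*)^m$, then finitely many of the~$B_j$ cover~$\R^m$.
\end{notation}

\section{The Cartan projection of a connected subgroup}\label{shape-sect}

The image of a semialgebraic set under a convex valuation is closed and semilinear, by work of Allamigeon, Gaubert and Skomra \cite{AGS}; see also \cite{Ale}. We need a version over~$\R$, with an error that is uniform in parameters.

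\begin{lem}\label{amoeba}
Let $\Sigma\subset\R^m\times(\R^+)^k$ be semialgebraic, and put
\[ Z_x=\{\,(\log a_1,\dots,\log a_k)\mid(x,a)\in\Sigma\,\}. \]
There are a constant~$c$ and a finite cover of~$\R^m$ by semialgebraic sets~$B$, with the following property. For each~$B$, there are finitely many finite systems of inequalities
\[ \langle\nu,y\rangle\le\log|f(x)|, \]
with $\nu\in\Z^k$ and $f$ a rational function having no zeros or poles on~$B$, such that, for every $x\in B$, the union $\Pi_x\subset\R^k$ of their solution sets contains~$Z_x$ and lies within distance~$c$ of~$Z_x$.
\end{lem}

\begin{proof}
Work in $F=\R^*$. Let $\Sigma'$ be the set of pairs $(x,a)$, such that $(x,au)\in\Sigma^*$ for some tuple~$u$ of positive units of~$\OO$. By Theorem~\ref{QE}, $\Sigma'$ is defined by a Boolean combination of conditions $P(x,a)>0$ and $P(x,a)\in P'(x,a)\OO$, where $P$ and~$P'$ belong to a finite list of real polynomials. Write each of these as $P=\sum_\nu P_\nu(x)a^\nu$.

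Choose a chain $F=F_0\subset F_1\subset\dots\subset F_k$ of elementary extensions of valued fields, and units $u_j\in F_j$, such that $u_j$ exceeds every finite element of~$F_{j-1}$. The formula defining~$\Sigma'$ has the same truth value at $(x,a)$ and at $(x,au)$. Let $x$ and~$a$ have coordinates in~$F$, and consider the nonzero terms $P_\nu(x)a^\nu$ of largest magnitude. By the choice of~$u$, they do not cancel in $P(x,au)$. So $P(x,au)$ has their magnitude. Its sign is that of the one among them for which $(\nu_k,\dots,\nu_1)$ is lexicographically largest. Thus, membership in~$\Sigma'$ depends only on the signs of the~$P_\nu(x)$ and on comparisons between the magnitudes of the terms $P_\nu(x)a^\nu$.

Fix $x\in F^m$. Let $V$ be the divisible ordered group $F/\OO$, and let $\overline Z$ be the image of~$Z_x^*$ in~$V^k$. Taking logarithms, we see that $\overline Z$ is a finite union of nonempty cells. Each cell is given by equations $\langle\nu,y\rangle=\log|f(x)|$ and inequalities $\langle\nu,y\rangle<\log|f(x)|$ in~$V$. The pairs $(\nu,f)$ come from a finite list that does not depend on~$x$.

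We claim that the strict inequalities may be made weak. Suppose that $y\in F^k$ satisfies the weakened conditions of a cell, modulo~$\OO$. Its class lies in the closure of the cell for the order topology: this is true for nonempty cells over~$\R$, and the theory of nontrivial divisible ordered abelian groups is complete. Hence the distance from $y$ to~$Z_x^*$ is less than every positive infinite number. So this distance is finite, which means that the class of~$y$ lies in~$\overline Z$. This proves the claim.

Thus $\overline Z$ is a union of solution sets of systems of weak inequalities. For a positive integer~$j$, replace each~$f$ by~$jf$, and let $\Pi_x^j\subset F^k$ be the union of the resulting solution sets. Every point of~$Z_x^*$ lies in some~$\Pi_x^j$, so a single~$j$ works for all of them (see~\ref{ultra}). Every point of this~$\Pi_x^j$ is at finite distance from~$Z_x^*$, so, for the same reason, these distances are less than $\log j'$ for some integer~$j'$. Here we use the supremum norm.

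For these systems and these integers, consider the following condition on a point~$x'$ of~$\R^m$: each~$f$ that occurs is defined and nonzero at~$x'$, we have $Z_{x'}\subset\Pi_{x'}^j$, and each point of $\Pi_{x'}^j$ is at distance less than $\log j'$ from~$Z_{x'}$. In the coordinates $a_i=e^{y_i}$, this is a semialgebraic condition. It defines a set~$B$ with $x\in B^*$. Only countably many sets~$B$ arise as $x$ varies, so finitely many of them cover~$\R^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{shape}]
Use the simple roots as coordinates on~$\Lie a$. This identifies $A$ semialgebraically with $(\R^+)^r$. Take $\Lie t$, $\psi$ and~$Q$ from Lemma~\ref{normal}.

\eqref{shape-exact} The map $t\mapsto\exp\psi(t)$ is polynomial, so
\[ \Sigma=\{\,(t,a,b)\in\Lie t\times A\times\exp\Lie a^+\mid a\exp(\psi(t))\,Q\text{ meets }KbK\,\} \]
is semialgebraic. Apply Lemma~\ref{amoeba}, with parameter~$t$. We have
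\[ Z_t=\bigl\{\,\bigl(s,\mu(\exp(s)\exp(\psi(t))\,q)\bigr)\bigm| s\in\Lie a,\ q\in Q\,\bigr\}, \]
so
\[ \mu(H)\approx\{\,\lambda\mid(t,\lambda)\in Z_t\text{ for some }t\,\}\subset\{\,\lambda\mid(t,\lambda)\in\Pi_t\text{ for some }t\,\}. \]
Conversely, a point $(t,\lambda)$ of~$\Pi_t$ is at bounded distance from some $(s,\lambda')\in Z_t$. By Lemma~\ref{lip}, replacing $s$ by~$t$ changes~$\lambda'$ by a bounded amount. So the two sets on the right are at finite Hausdorff distance, which proves~\eqref{shape-exact}.

\eqref{shape-log} and~\eqref{shape-split} Repeat the argument with $\psi$ replaced by~$0$. Now no parameter is needed in Lemma~\ref{amoeba}, so $\Pi$ is a fixed finite union of polyhedra. Intersecting with $\Lie t\times\Lie a$ and projecting, we find that $\mu(\exp(\Lie t)Q)$ is at finite Hausdorff distance from a finite union of polyhedra. A nonempty polyhedron is the sum of a polytope and its recession cone. Therefore $\mu(\exp(\Lie t)Q)\approx\cone$, where $\cone$ is a finite union of closed, convex, polyhedral cones.

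Let $g_0=\exp(t)\,q$ and $g=\exp(t)\exp(\psi(t))\,q=\exp(\psi(t))\,g_0$. Then
\[ \|\mu(g)-\mu(g_0)\|\le\|\mu(\exp\psi(t))\|=O\bigl(\log(2+\|t\|)\bigr). \]
Together with Lemma~\ref{normal}, this gives the distance estimates of~\eqref{shape-log}, with $\cone$ in place of $\cone(H)$. These estimates force $\cone=\cone(H)$. If $H$ is splittable, we may take $\psi=0$ from the start, which proves~\eqref{shape-split}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{CM-true}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(4)\Rightarrow(1)$ follows from Theorem~\ref{shape}\eqref{shape-split}. Suppose that $\xi\in\Lie a^+\setminus\cone(H)$. As $s\to+\infty$, the distance from $s\xi$ to $\mu(H)$ tends to infinity, so $\exp(s\xi)$ leaves every set $CHC$. Taking inverses, so does $\exp(-s\xi)$. Hence $\exp(\R\xi)$ acts properly on $G/H$. This proves $(3)\Rightarrow(4)$.

For the last assertions, apply Lemma~\ref{amoeba} to the set of pairs $(x,b)$, where $x\in\Lie n^{\dim N}$, $b\in\exp\Lie a^+$, and $KbK$ meets the exponential of the span of~$x$. If $x$ spans~$\Lie h$, then $\cone(H)$ is the union of the recession cones of the nonempty polyhedra in~$\Pi_x$. These cones are defined by the inequalities $\langle\nu,y\rangle\le0$, so there are finitely many possibilities. For each possibility other than~$\Lie a^+$, choose one~$\xi$ as above.
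\end{proof}

\section{Polynomial conditions for Cartan-decomposition subgroups}\label{poly-sect}

By Lemma~\ref{frame}, the only transcendental ingredient in the description of~$H$ is $\exp(X_h)$, and it is needed only up to a bounded factor. So we study fields in which the logarithm is known only up to a finite error. This section assumes basic model theory, as in~\cite{Mar}.

\begin{defn}\label{coarse}
A \emph{coarse logarithm} on a real closed valued field~$F$ is a surjective homomorphism~$\ell$ from the multiplicative group~$F^{>0}$ onto the ordered additive group $F/\OO$, such that
\begin{enumerate}
\item $\ell(x)>0$ if and only if $x$ is infinite; and
\item if $x$ is infinite and $y$ belongs to the coset $\ell(x)$, then $y^2<x$.
\end{enumerate}
Let $\mathcal T$ be the theory of these structures, in the language of ordered rings with predicates for $x\in\OO$ and $y\in\ell(x)$.
\end{defn}

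The theory~$\mathcal T$ is recursively axiomatized, and $\R^*$ is a model, with $\ell(x)=\log x+\OO$. In any model, $\ell$ induces a $\Q$-linear isomorphism from $v(F)$ onto $F/\OO$.

The proof of the next proposition adapts the method used by J.-P.~Ressayre \cite{Res} and by van den Dries, Macintyre and Marker \cite{DMM} for the true logarithm. Their results are relative to the theory of the exponential function on a bounded interval. A coarse logarithm retains no information about that function, and this is why only polynomials remain.

\begin{prop}\label{extend}
Let $F$ and~$F'$ be models of~$\mathcal T$, where $F'$ is $|F|^+$-saturated. Let $E$ be a real closed subfield of~$F$ that meets $\ell(x)$ for every $x\in E^{>0}$. Then every embedding $\varphi\colon E\to F'$ for the language of~$\mathcal T$ extends to~$F$.
\end{prop}

\begin{proof}
By Zorn's lemma, we may assume that $(E,\varphi)$ is maximal among pairs that satisfy the hypotheses. Suppose that $E\ne F$. We use three observations.

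(a) By Theorem~\ref{QE} and saturation, an embedding of ordered valued fields from any subfield of~$F$ into~$F'$ extends to~$F$, as an embedding of ordered valued fields.

(b) Let $\varphi_1$ extend~$\varphi$ to a real closed field $E_1\subset F$, as an embedding of ordered valued fields. Suppose that $v(E_1)$ is spanned by $v(E)$ and the magnitudes of some elements $x_i\in E_1^{>0}$. Suppose also that there are $y_i\in E_1\cap\ell(x_i)$ with $\varphi_1(y_i)\in\ell(\varphi_1(x_i))$. By $\Q$-linearity, every $x\in E_1^{>0}$ then has such a~$y$. So $(E_1,\varphi_1)$ satisfies the hypotheses of the proposition, and maximality gives $E_1=E$.

(c) Let $x_i\in F^{>0}$ and $x_i'\in F'^{>0}$. Suppose that, for every $e\in E^{>0}$ and every nonzero, finitely supported family $(q_i)$ of integers, the monomials $e\prod x_i^{q_i}$ and $\varphi(e)\prod (x_i')^{q_i}$ are both infinite or both infinitesimal. Then each nonzero polynomial over~$E$ has a unique dominant term at~$(x_i)$, and the corresponding term dominates at~$(x_i')$. So $x_i\mapsto x_i'$ extends~$\varphi$ to an embedding of ordered valued fields. By~(a), it extends further to the real closure~$E_1$ of the field generated by $E$ and the~$x_i$. The space $v(E_1)$ is spanned by $v(E)$ and the $v(x_i)$.

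\stage{Step 1}{For each $b\in F\setminus E$, there is some $e\in E$ with $v(b-e)\notin v(E)$.}
Suppose not. A monic polynomial over~$E$ is a product of factors $X-e$ and $(X-e)^2+f^2$, and a sum of two squares has the magnitude of the larger one. Hence $v(E(b))=v(E)$. This group is divisible, so the real closure of $E(b)$ has no new magnitudes either. This contradicts (a) and~(b).

\stage{Step 2}{Each $y\in E$ belongs to $\ell(x)$ for some $x\in E^{>0}$.}
Suppose not. Choose $x\in F$ and $x'\in F'$ with $y\in\ell(x)$ and $\varphi(y)\in\ell(x')$. Let $e\in E^{>0}$, let $z\in E\cap\ell(e)$, and let $q$ be a nonzero integer. Then $z+qy$ is infinite, since otherwise $y\in\ell(e^{-1/q})$. We have $z+qy\in\ell(ex^q)$ and $\varphi(z+qy)\in\ell(\varphi(e)(x')^q)$. So (c) applies to $x$ and~$x'$, and (b) yields $x\in E$, a contradiction.

\stage{Step 3}{We construct a sequence of iterated logarithms in~$F$.}
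By Step~1, there is a positive infinite~$x_0$ with $v(x_0)\notin v(E)$. Given a positive infinite~$x_i$ with $v(x_i)\notin v(E)$, choose $y_i\in\ell(x_i)$. Step~2 shows that $y_i\notin E+\OO$. So, by Step~1,
\[ y_i=e_i+\epsilon_ix_{i+1},\qquad e_i\in E,\quad\epsilon_i=\pm1, \]
where $x_{i+1}$ is again positive and infinite, with $v(x_{i+1})\notin v(E)$. The two summands cannot have the same magnitude, so $x_{i+1}\le2y_i$. Since $y_i$ is infinite and $y_i^2<x_i$, the ratio $x_{i+1}/x_i$ is infinitesimal.

\stage{Step 4}{We copy the sequence into~$F'$.}
Say that $x'\in F'^{>0}$ \emph{matches}~$x_i$ if, for every $e\in E^{>0}$, the elements $ex_i$ and $\varphi(e)x'$ are both infinite or both infinitesimal. Comparing dominant terms gives the following fact.
\begin{itemize}
\item[$(*)$] If $x'$ matches~$x_i$, $f\in E$, and $q$ is a nonzero integer, then $f+qx_i$ and $\varphi(f)+qx'$ are infinite and have the same sign. This remains true if we add to them infinitesimal multiples of $x_i$ and~$x'$, respectively.
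\end{itemize}
We want a sequence $(x_i')$, such that $x_i'$ matches~$x_i$ and
\[ \varphi(e_i)+\epsilon_ix_{i+1}'\in\ell(x_i') \]
for all~$i$. By saturation, it is enough to find $x_0',\dots,x_m'$ for each~$m$. By~(a), some~$x_m'$ matches~$x_m$. Given $x_{i+1}'$, use the surjectivity of~$\ell$ to choose~$x_i'$ satisfying the displayed relation. For $e\in E^{>0}$ and $z\in E\cap\ell(e)$, we have
\[ z+e_i+\epsilon_ix_{i+1}\in\ell(ex_i),\qquad \varphi(z+e_i)+\epsilon_ix_{i+1}'\in\ell(\varphi(e)x_i'). \]
So $(*)$ shows that $x_i'$ matches~$x_i$. Thus the sequence exists. The argument at the end of Step~3 shows that $x_{i+1}'/x_i'$ is infinitesimal.

Finally, consider a monomial $e\prod x_i^{q_i}$, and let $j$ be the least index with $q_j\ne0$. Its coarse logarithm contains $f+\sum_{i\ge j}q_i\epsilon_ix_{i+1}$ for some $f\in E$, and the corresponding formula holds in~$F'$. Applying $(*)$ to~$x_{j+1}$ verifies the hypothesis of~(c). The resulting field~$E_1$ contains every~$y_i$, so (b) applies and yields $x_0\in E$. This is a contradiction.
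\end{proof}

\begin{cor}\label{elim}
From each formula $\theta(c_1,\dots,c_m)$ in the language of~$\mathcal T$, one can compute a quantifier-free formula~$\chi$ in the language of ordered rings, such that, for all $c\in\R^m$, the formula $\theta(c)$ holds in~$\R^*$ if and only if $\chi(c)$ holds in~$\R$.
\end{cor}

\begin{proof}
Let $F_1\subset F_2$ be models of~$\mathcal T$. By Proposition~\ref{extend}, $F_2$ embeds over~$F_1$ into an elementary extension of~$F_1$. So $F_1$ is existentially closed in~$F_2$. By Robinson's test, every embedding between models of~$\mathcal T$ is elementary.

Add constants~$c$ to the language. Let $\mathcal T'$ consist of~$\mathcal T$ and the axioms saying that $P(c)$ is zero or a unit of~$\OO$, for every integer polynomial~$P$. Note that $(\R^*,c)$ is a model whenever $c\in\R^m$. In any model $(F,c)$, the real closure~$E$ of $\Q(c)$ lies in~$\OO$, so $E\subset\ell(x)$ for all $x\in E^{>0}$.

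Suppose that $(F',c')$ is another model, and that $P(c)$ and $P(c')$ have the same sign for all~$P$. Then $c\mapsto c'$ defines an embedding of~$E$ in~$F'$. By Proposition~\ref{extend}, it extends to an embedding of~$F$ into an elementary extension of~$F'$. This embedding is elementary, so $\theta(c)$ and $\theta(c')$ have the same truth value.

By the compactness theorem, $\mathcal T'$ therefore proves $\theta(c)\leftrightarrow\chi(c)$ for some Boolean combination~$\chi$ of conditions $P(c)>0$. Since $\mathcal T'$ is recursively axiomatized, such a~$\chi$ can be found by enumerating proofs.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let us say that a \emph{code} for a subalgebra~$\Lie h$ of~$\Lie g$ consists of
\begin{itemize}
\item spanning lists, of length $\dim G$, for $\Lie h$ and for the members of a frame $(\Lie m,\Lie c,\Lie u)$,
\item the Jordan components of the matrices in the list for~$\Lie c$, and
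\item matrices $\gamma^{\pm1}\in\GL(n,\R)$, such that $\gamma^{-1}X_h\gamma$ is diagonal for all $X\in\Lie c$.
\end{itemize}
The set of all codes is semialgebraic, by the Tarski-Seidenberg theorem. By Lemma~\ref{frame}, every spanning list for~$\Lie h$ extends to a code.

Fix a code. For $X\in\Lie c^*$, write $\gamma^{-1}X_h\gamma=\diag(\chi_1(X),\dots,\chi_n(X))$. Let $P$ be the set of all products $a\exp(X_n)\exp(Y)$, where $X\in\Lie c^*$, $Y\in\Lie u^*$, $a\in G^*$, and
\[ \gamma^{-1}a\gamma=\diag(a_1,\dots,a_n),\qquad a_j>0,\qquad\chi_j(X)\in\ell(a_j). \]
The maps $\chi_j$ and $X\mapsto X_n$ are linear, and $\exp$ is polynomial on nilpotent matrices. So $P$ is defined in~$\R^*$ by a formula in the language of~$\mathcal T$. This formula depends only on~$G$. Its parameters are real numbers, namely, the code and the coefficients of the polynomials that define~$G$.

Let $G_\OO$ be the group of all $g\in G^*$, such that $g$ and~$g^{-1}$ have finite entries. It is the union of the sets~$C^*$, for $C\subset G$ compact. In the definition of~$P$, we may take $a=\exp(X_h)$, and every permitted~$a$ belongs to $G_\OO\exp(X_h)$. So Lemma~\ref{frame} implies that
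\[ \widehat H:=G_\OO H^*G_\OO=G_\OO PG_\OO. \]
Hence $\widehat H$ is definable in the same uniform way.

We have $H_1\prec H_2$ if and only if $\widehat H_1\subset\widehat H_2$. Indeed, if $H_1\not\prec H_2$, take an increasing exhaustion of~$G$ by compact sets~$C_j$, and choose $h_j\in H_1\setminus C_jH_2C_j$. The class of~$(h_j)$ lies in~$\widehat H_1$ but not in~$\widehat H_2$. The other direction is clear. Similarly, $H_1\cap CH_2C$ is bounded for all compact~$C$ if and only if $\widehat H_1\cap\widehat H_2=G_\OO$.

By Corollary~\ref{elim}, properties (2) and~(3) are therefore semialgebraic conditions on the two codes. Use Tarski-Seidenberg to eliminate all parts of the codes other than the spanning lists for $\Lie h_1$ and~$\Lie h_2$. This gives the required conditions. Property~(1) is the case $H_1=G$ of~(2). If $G$ is given with rational coefficients, then every step is effective and introduces only rational coefficients.
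\end{proof}

\section{The converse of the Calabi-Markus phenomenon}\label{CM-sect}

Oh and Witte found subgroups of $\SL(3,\R)$ and $\SO(2,3)$ whose Cartan projections stay a logarithmic distance away from a wall. We place these subgroups in a larger group~$G$. The Weyl group of~$G$ will fill in the missing walls, but not everything close to them.

\begin{notation}
For a nonempty set~$\Omega$ of roots, define the Lipschitz function
\[ \delta_\Omega(x)=\log\Bigl(1+\max_{\alpha\in\Omega}|\alpha(x)|\Bigr)-\min_{\alpha\in\Omega}|\alpha(x)|. \]
\end{notation}

\begin{lem}[{cf.~\cite[Prop.~4.12 and Cor.~6.4]{OW}}]\label{block}
Assume that $G$ is locally isomorphic to $\SL(3,\R)$ or $\SO(2,3)$, and let $\Omega$ be a $W$-orbit of roots. Then $AN$ has a two-dimensional connected subgroup~$H_\Omega$, such that
\begin{enumerate}
\item $\delta_\Omega$ is bounded above on $\mu(H_\Omega)$; and
\item for each~$c$, the set $\{x\in\Lie a^+\mid\delta_\Omega(x)\le c\}$ lies in a bounded neighborhood of $\mu(H_\Omega)$.
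\end{enumerate}
\end{lem}

\begin{proof}
We recall the calculation, because the coefficient of the logarithm matters. We may assume that $G$ is $\SL(3,\R)$, or is $\SO(2,3)$ for the form $2z_1z_5+2z_2z_4+z_3^2$. Let $x_1,x_2$ be the first two diagonal entries of $x\in\Lie a$, and let $E_{ij}$ denote the matrix units. Let $H_\Omega$ consist of the elements $h=\exp(tD)\exp(tX+sY)$, where $D,X,Y$ are given by the following table.
\[
\begin{array}{l|l|l|l|l}
\Omega&D&X&Y&\alpha(x)\\ \hline
\text{all roots of }\SL(3,\R)&\diag(1,1,-2)&E_{12}&E_{13}&x_1-x_2\\
\text{long roots of }\SO(2,3)&\diag(1,1,0,-1,-1)&E_{12}-E_{45}&E_{13}-E_{35}&x_1-x_2\\
\text{short roots of }\SO(2,3)&\diag(0,1,0,-1,0)&E_{13}-E_{35}&E_{14}-E_{25}&x_2
\end{array}
\]
Both $\mu(H_\Omega)$ and~$\delta_\Omega$ are invariant under the opposition involution $\mu(g)\mapsto\mu(g^{-1})$. So we need only consider points $x\in\Lie a^+$ with $x_2\ge0$. For these,
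\[ \delta_\Omega(x)=\log(1+x_1)-\alpha(x)+O(1). \]
Up to inversion and bounded factors, we also need only consider elements~$h$ with $t\ge1$ and $|s|\ge1$. In the three cases, the pair $(\|h\|,\|h\wedge h\|)$ is then, up to bounded factors,
\[ \bigl(e^t\max\{t,|s|\},\ e^{2t}|s|\bigr),\qquad\bigl(e^t\max\{t,s^2\},\ e^{2t}s^2\bigr),\qquad\bigl(e^t|s|,\ e^t\max\{t,|s|\}^2\bigr). \]
For $x=\mu(h)$, the same pair is comparable to $(e^{x_1},e^{x_1+x_2})$. Put $\sigma=2\log|s|$ in the second case, and $\sigma=\log|s|$ in the others. Then, with bounded errors,
\[ \alpha(x)=\max\{\sigma,\ 2\log t-\sigma\},\qquad t+\sigma\le x_1\le t+\max\{\sigma,\log t\}. \]
So $\alpha(x)\ge\max\{\sigma,\log t\}-O(1)\ge\log(1+x_1)-O(1)$, which proves~(1).

Conversely, given $x$ with $\delta_\Omega(x)\le c$, take $\sigma=\alpha(x)$ and $t=\max\{1,x_1-\sigma\}$. (Note that $x_1-\sigma\ge0$.) Then $\log t\le\sigma+c+O(1)$, so the formulas show that $\mu(h)$ is at bounded distance from~$x$.
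\end{proof}

\begin{notation}\label{config}
Let $\Phi$ be the reduced root system consisting of the restricted roots~$\alpha$ of~$G$, such that $2\alpha$ is not a root. Its Weyl group is~$W$. By \cite[Thm.~7.2]{BT}, $G$ has a connected, split, semisimple subgroup that contains~$A$ and has root system~$\Phi$.

Let $\Psi_1,\dots,\Psi_k$ be closed subsystems of~$\Phi$, each of type $A_2$ or~$B_2$. Assume that they are mutually orthogonal, and that no sum of roots from two different~$\Psi_i$ is a root. They determine commuting subgroups~$G_i$ of the split subgroup, each locally isomorphic to $\SL(3,\R)$ or $\SO(2,3)$. Let $\Omega_i$ be an orbit in~$\Psi_i$ of the Weyl group of~$\Psi_i$. Let $\Lie z\subset\Lie a$ be the common kernel of all the~$\Psi_i$, and put
\[ H=H_{\Omega_1}\cdots H_{\Omega_k}\exp(\Lie z),\qquad\delta(x)=\min_{w\in W}\ \max_{1\le i\le k}\delta_{w\Omega_i}(x). \]
Then $H$ is a connected subgroup of $AN$, so it is closed. Its dimension is~$r$.
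\end{notation}

\begin{lem}\label{delta}
For $X\subset\Lie a$, we have $\exp(X)\prec H$ if and only if $\delta$ is bounded above on~$X$.
\end{lem}

\begin{proof}
Let $\mu_i$ be the Cartan projection of~$G_i$. The groups $G_i$ commute with each other and with $\exp\Lie z$, so $H\sim\exp(Y)$, where $Y=\mu_1(H_{\Omega_1})+\dots+\mu_k(H_{\Omega_k})+\Lie z$. Hence $\exp(X)\prec H$ if and only if $X$ lies in a bounded neighborhood of~$WY$.

The function~$\delta$ is Lipschitz and $W$-invariant, and it is bounded above on~$Y$ by Lemma~\ref{block}(1). This proves one direction. Conversely, if $\delta(x)\le c$, then some $W$-translate~$x'$ of~$x$ has $\delta_{\Omega_i}(x')\le c$ for all~$i$. Using the Weyl groups of the~$\Psi_i$, we may assume that $x'$ is dominant for each~$\Psi_i$. By Lemma~\ref{block}(2), it is then at bounded distance from~$Y$.
\end{proof}

\begin{defn}
Given an ordered basis $b_1,\dots,b_r$ of~$\Lie a$, the \emph{level} of a root~$\alpha$ is the least~$j$ with $\alpha(b_j)\ne0$.
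\end{defn}

\begin{prop}\label{criterion}
The subgroup~$H$ of Notation~\ref{config} satisfies both conclusions of Theorem~\ref{CM-false}, provided that the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $x\in\Lie a$, there is some $w\in W$, such that, for each~$i$, either all or none of the roots in $w\Omega_i$ vanish at~$x$.
\item[(B)] There is an ordered basis of~$\Lie a$, such that, for each $w\in W$, some $w\Omega_i$ contains roots of two different levels.
\end{enumerate}
\end{prop}

\begin{proof}
Given $g\in G$, take $\xi,\eta$ from Lemma~\ref{cyclic}, and put $x_m=m\xi+(\log m)\eta$. Choose $\epsilon>0$ so small that every root vanishing at $\xi+\epsilon\eta$ vanishes at both $\xi$ and~$\eta$. Let $w$ be given by~(A) for the point $\xi+\epsilon\eta$.

If all roots in $w\Omega_i$ vanish at this point, then $\delta_{w\Omega_i}(x_m)=0$. Otherwise, each $\alpha\in w\Omega_i$ satisfies either $\alpha(\xi)\ne0$, or $\alpha(\xi)=0$ and $|\alpha(\eta)|\ge1$. Thus $\log m\le|\alpha(x_m)|=O(m)$ for large~$m$, and $\delta_{w\Omega_i}(x_m)$ is again bounded above. By Lemma~\ref{delta}, $\{g^m\mid m\ge1\}\prec H$. The same holds for~$g^{-1}$, so $\langle g\rangle\prec H$. By Lemma~\ref{unbounded}, no closed, noncompact subgroup acts properly on $G/H$.

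Now take the basis from~(B). For large~$t_r$, define $t_j=\exp(t_{j+1}^2)$ for $j<r$, and let $x=\sum t_jb_j$. If $\alpha$ has level~$j$, then $|\alpha(x)|$ is comparable to~$t_j$. So, if $w\Omega_i$ contains roots of levels $j<j'$, then
\[ \delta_{w\Omega_i}(x)\ge\log t_j-O(t_{j'})\ge t_{j+1}^2-O(t_{j+1}). \]
Hence $\delta(x)\to\infty$ as $t_r\to\infty$. By Lemma~\ref{delta}, $A\not\prec H$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{CM-false}]
The system~$\Phi$ is irreducible, has rank at least~$3$, and is not of type~$A_3$. In each case, we choose sets~$\Omega_i$ that satisfy (A) and~(B).

\stage{Case 1}{Assume that $\Phi$ has type $B_r$ or~$C_r$.}
In the usual coordinates, let $k=1$, let $\Psi_1$ consist of the roots that involve only $x_1$ and~$x_2$, and let $\Omega_1$ consist of those that are multiples of $x_1$ or of~$x_2$. Its $W$-translates are the analogous sets for all pairs of coordinates. Among three real numbers, either two are zero or two are nonzero, so (A) holds. The standard basis satisfies~(B).

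\stage{Case 2}{Assume that $\Phi$ has type $A_r$ with $r\ge4$, $D_r$ with $r\ge5$, $E_6$, or~$E_7$.}
The Dynkin diagram contains~$A_4$. Let $k=1$, and let $\Omega_1=\Psi_1$ be an~$A_2$ inside this~$A_4$. The roots of~$A_4$ are the differences of five coordinates, and its Weyl group permutes the triples of coordinates transitively. Among five real numbers, there are either three that are equal or three that are pairwise distinct. So (A) holds.

Every nonempty subdiagram of the Dynkin diagram has components of types $A$, $D$, $E_6$ and~$E_7$ only. Hence it has a simple root whose coefficient is $0$ or~$\pm1$ in every root of the corresponding subsystem. Starting with the whole diagram, delete such simple roots one after another. Let $b_1,\dots,b_r$ be the basis dual to the simple roots, in the order of deletion. Every root of level~$j$ then takes the value $\pm1$ on~$b_j$. So three roots $\alpha$, $\beta$, $\alpha+\beta$ never have the same level, and (B) holds.

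\stage{Case 3}{Assume that $\Phi$ has type $D_4$ or~$F_4$.}
The long roots $\pm x_i\pm x_j$ form a $W$-invariant system of type~$D_4$. Let $k=1$, and let $\Omega_1=\Psi_1$ consist of the differences of $x_1,x_2,x_3$. The construction in Case~2, applied to~$D_4$, gives~(B).

The $W$-translates of~$\Omega_1$ include the set of differences of $\epsilon_ax_a,\epsilon_bx_b,\epsilon_cx_c$, for any three distinct indices and any signs. So (A) is clear if three of the numbers $|x_i|$ are equal or three are pairwise distinct. Otherwise, these numbers are $p,p,q,q$ with $p>q\ge0$, and we use the three distinct numbers $p,-p,q$.

\stage{Case 4}{Assume that $\Phi$ has type~$E_8$.}
The extended Dynkin diagram shows that $\Phi$ contains $A_4\times A_4$. Let $k=2$, and let $\Omega_i=\Psi_i$ be an~$A_2$ in the $i$th factor. The argument of Case~2, applied in each factor, gives~(A).

Let $\theta$ be the highest root, and let $b_1$ be its coroot. Every root other than~$\pm\theta$ takes the value $0$ or~$\pm1$ on~$b_1$, and the roots that vanish on~$b_1$ form a system of type~$E_7$. Choose $b_2,\dots,b_8$ for this system as in Case~2. Then a subsystem of type~$A_2$ whose roots all have the same level must contain~$\theta$. Since $w\Omega_1$ and $w\Omega_2$ are disjoint, (B) holds.
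\end{proof}

\section{Hardness for $\SL(n,\R)$ and $\SO(r,2r)$}\label{hard-sect}

We reduce from the following problem, which is NP-complete by a theorem of L.~Lov\'asz \cite{Lov}. Given three-element subsets $e_1,\dots,e_m$ of $\{1,\dots,p\}$, decide whether there is a \emph{proper coloring}, that is, an assignment of signs to $1,\dots,p$, such that every~$e_j$ receives both signs.

\begin{lem}[{cf.~\cite[Prop.~3.17]{OW}}]\label{wedge}
Let $\beta_1,\dots,\beta_m$ be mutually orthogonal roots. Suppose that $G$ has commuting subgroups~$G_j$, each locally isomorphic to $\SL(2,\R)$, such that $\Lie g_j$ contains the coroot of~$\beta_j$ and a nonzero root vector~$E_j$ for~$\beta_j$. Let $l_1,\dots,l_m$ be linear functionals on~$\Lie a$ that vanish on all of these coroots. Let $H$ be the connected subgroup with Lie algebra
\[ \{\,x\in\Lie a\mid\beta_j(x)=l_j(x)\text{ for all }j\,\}+\R E_1+\dots+\R E_m. \]
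Then $H$ is closed and solvable, of dimension~$r$. It is a Cartan-decomposition subgroup if and only if $WY=\Lie a$, where
\[ Y=\{\,x\in\Lie a\mid|\beta_j(x)|\ge|l_j(x)|\text{ for all }j\,\}. \]
\end{lem}

\begin{proof}
The first assertion holds because $H$ is conjugate to a subgroup of $AN$. As $s$ varies, the logarithm of the larger singular value of $\left(\begin{smallmatrix}e^t&s\\0&e^{-t}\end{smallmatrix}\right)$ takes exactly the values in $[|t|,\infty)$. Applying this in each~$G_j$, we obtain $H\sim\exp(Y)$. The closed cone~$WY$ is at finite Hausdorff distance from~$\Lie a$ only if it equals~$\Lie a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{hard}]
In each case, we choose the data of Lemma~\ref{wedge} so that $WY=\Lie a$ if and only if there is a proper coloring. A rational basis of~$\Lie h$ can then be written down in polynomial time.

\stage{Case 1}{The groups $\SO(r,2r)$.}
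Let $r=p+m$, and use coordinates $z_1,\dots,z_p,y_1,\dots,y_m$ on~$\Lie a$. The Weyl group consists of all signed permutations. Take the~$G_j$ among the factors of the subgroup $\SO(1,2)^r$, and put
\[ \beta_j=y_j,\qquad l_j=\tfrac12\sum_{i\in e_j}z_i. \]
If a $W$-translate of $(1,\dots,1)$ lies in~$Y$, then its $z$-coordinates give a proper coloring. Conversely, suppose that a proper coloring exists. Given a point of~$\Lie a$, move its $m$ entries of largest absolute value to the $y$-coordinates, and give the other entries the signs of the coloring. Each~$e_j$ has both signs, so $|l_j|\le\max_i|z_i|\le|y_j|$.

\stage{Case 2}{The groups $\SL(n,\R)$.}
Let $M=6(p+m)$ and $n=M+2m$. Call the diagonal entries $z_1,\dots,z_M,y_1,y_1',\dots,y_m,y_m'$, and let $\bar z$ be the mean of $z_1,\dots,z_M$. Put
\[ \beta_j=y_j-y_j',\qquad l_j=\sum_{i\in e_j}(z_i-\bar z). \]

Suppose that $WY=\Lie a$. Then $Y$ contains a point with $n/2$ entries equal to~$1$ and $n/2$ entries equal to~$-1$. At this point, $|\bar z|\le2m/M<1/3$. If the $z_i$ with $i\in e_j$ all had the same sign, we would have $|l_j|>2\ge|\beta_j|$. So $z_1,\dots,z_p$ is a proper coloring.

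Conversely, suppose that a proper coloring exists, and take any point of~$\Lie a$. Move its $m$ largest entries to the~$y_j$ and its $m$ smallest entries to the~$y_j'$. Let $\Delta$ be the difference between the largest and the smallest of the other $M$ entries. Then $\beta_j\ge\Delta$ for all~$j$, so it suffices to permute the $z_i$ in such a way that $|l_j|\le\Delta$ for all~$j$.

The numbers $d_i=z_i-\bar z$ have sum~$0$ and satisfy $|d_i|\le\Delta$. If at least $p$ of them satisfy $|d_i|\le\Delta/3$, put these in the first $p$ positions, and we are done. Otherwise, more than $5p$ of them satisfy $|d_i|>\Delta/3$. Among the latter, at least $p$ are positive. Indeed, if not, the positive~$d_i$ would have sum less than $p\Delta+p\Delta/3$, while the negative ones would have sum less than $-4p\Delta/3$. Likewise, at least $p$ are negative. Since any two~$d_i$ differ by at most~$\Delta$, all of these numbers have absolute value between $\Delta/3$ and $2\Delta/3$. Fill the first $p$ positions with them, according to the signs of the coloring. Each~$l_j$ is then a sum of three such numbers, not all of the same sign, so $|l_j|\le\Delta$.
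\end{proof}

\end{document}
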